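\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The Borel--Weil--Bott theorem over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A line bundle on the flag variety of a split semisimple group has cohomology in a single degree over every field if its weight lies in the dominant or the antidominant chamber. We determine all the Weyl chambers in which this holds for a set of weights of positive density. They are the chambers indexed by the separable elements of the Weyl group; for $\SL_n$, these are the permutations avoiding $2413$ and $3142$. In every other chamber, almost every line bundle has torsion in its integral cohomology.
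\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split, semisimple, simply connected group over $\ZZ$, with Borel subgroup $B$ and Weyl group $W$. Each weight $\la$ gives a line bundle on $G/B$, whose cohomology over a ring $A$ we denote by $H^i_A(\la)$. Over a field $\Bbbk$ of characteristic zero, these groups are described by the Borel--Weil--Bott theorem. In particular, if $\nu$ is a weight in the open dominant chamber $C$ and $w \in W$, then
\begin{equation} \label{bott}
H^i_\Bbbk(w\nu - \rho) = 0 \quad \text{for all $i \ne \ell(w)$.}
\end{equation}

In prime characteristic \eqref{bott} can fail, and it is a long-standing problem to say when it does, see \cite{Hum} and \cite{And:survey}. We consider the characteristic-free form of that problem. Call $\nu$ \emph{standard for $w$} if \eqref{bott} holds for every field $\Bbbk$. By the universal coefficient theorem, \eqref{bott} holds in characteristic $p$ if and only if $H^\bullet_\ZZ(w\nu-\rho)$ has no $p$-torsion, so the standard weights are those for which the integral cohomology is torsion free. Kempf's vanishing theorem and Serre duality give a supply of them:
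\begin{equation} \label{kempf}
\text{\emph{If $w$ is $1$ or the longest element $w_0$, every $\nu$ is standard for $w$.}}
\end{equation}
Our question is: \emph{for which $w$ is a positive proportion of the weights standard?}

The answer involves a class of elements that arose in combinatorics, the \emph{separable} elements of Gaetz and Gao \cite{GG}. See \S\ref{defs} for the definition, and for the meaning of ``density'' and ``generic''. (The generic points of $C$ are those lying outside a locally finite union of hyperplanes.)

\begin{thm} \label{MT}
Let $G$ be a split, semisimple, simply connected group over $\ZZ$ and let $w \in W$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{MT.sep} If $w$ is separable, then $C$ contains a nonempty open cone in which every weight is standard for $w$.
\item \label{MT.non} If $w$ is not separable, then the weights that are standard for $w$ have density zero. More precisely, for each generic $\nu \in C$ there are a neighborhood $U$ of $\nu$ and numbers $0 < c_1 < c_2$ such that $H^\bullet_\ZZ(w\nu' - \rho)$ has $p$-torsion for every $R > 0$, every weight $\nu' \in RU$, and every prime $p$ with $c_1R < p < c_2R$.
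\end{enumerate}
\end{thm}

For $\SL_n$, the separable elements are the permutations avoiding the patterns $2413$ and $3142$. Thus \eqref{MT.sep} applies to all $6$ chambers of $\SL_3$, to $22$ of the $24$ chambers of $\SL_4$, and to $90$ of the $120$ chambers of $\SL_5$. For simply laced $G$ we prove more in Theorem \ref{ADE.thm}. In particular, if $G$ is simply laced of rank $r$, the weights with torsion-free cohomology have upper density at most $2^r/|W|$.

The proof of \eqref{MT.sep} is an induction through Levi subgroups. For \eqref{MT.non}, we fix $\nu$ and let $p$ decrease, so that $\nu/p$ moves outward along a ray. Just after this ray crosses certain affine walls, a sum formula contains a simple character with a negative coefficient, unless two specified roots are both inversions of $w$ or both non-inversions. These coincidences force $w$ to be separable. The argument uses no decomposition numbers, only the fact that a Bruhat interval of length two has two middle elements.

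Earlier work mostly fixes the characteristic, and then treats particular degrees or particular varieties. Griffith \cite{Griffith} determined the vanishing for $\SL_3$, and the other groups of rank two are studied in detail in \cite{And:structure} and \cite{AK}. Andersen \cite{And:first} determined when $H^1$ is nonzero, for all $G$. The point-hyperplane incidence variety is treated in \cite{GR} and \cite{KMRR}. Torsion in $H^\bullet_\ZZ(\la)$ is the subject of \cite{And:torsion}. The sum formula that we use is due to Andersen \cite{And:filt}, extending Jantzen's formula for Weyl modules.

Theorem \ref{MT} is a statement about chambers. It does not decide whether each individual weight is standard, and it does not solve the vanishing problem for a fixed $p$.

\section{Definitions and notation} \label{defs}

Our general reference is \cite{Jan}. Let $\Phi$ be the root system of $G$ with respect to a split maximal torus in $B$, ordered so that the roots of $B$ are negative. Write $\alpha_1, \ldots, \alpha_r$ for the simple roots, $\omega_1, \ldots, \omega_r$ for the fundamental weights, $\rho$ for their sum, and $X$ for the weight lattice. For dominant $\la$, the simple module of highest weight $\la$ is $L(\la)$. We put
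\[
\chi(\mu) := \sum\nolimits_i (-1)^i \operatorname{ch} H^i_\Bbbk(\mu - \rho).
\]
This does not depend on $\Bbbk$. Because of the shift by $\rho$, we have $\chi(w\mu) = (-1)^{\ell(w)} \chi(\mu)$.

We work mostly with the system $\Psi := \Phi^\vee$ of coroots, equipped with a $W$-invariant inner product $(\ ,\ )$. A \emph{standard subsystem} of $\Psi$ is one generated by a set of simple coroots. A positive coroot \emph{involves} the simple coroots that occur in it with nonzero coefficient.

A point $\nu$ of the open dominant chamber $C \subset X \ot \RR$ is \emph{generic} if
\[
\langle \nu, a \rangle / \langle \nu, b \rangle \notin \tfrac16 \ZZ \quad \text{for all distinct $a, b \in \Psi^+$.}
\]
The \emph{density} of a set of weights in $C$ is the limit as $R \to \infty$ of the proportion that it forms of the weights in $C$ of norm at most $R$. Upper density, and density in $X$, are defined similarly.

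\subsection*{Separable elements}
Put $I(w) := \{ a \in \Psi^+ : wa < 0 \}$. We call $I(w)$ and $\Psi^+ \setminus I(w)$ the two \emph{classes}, and we write $a \sim b$ if $a$ and $b$ belong to the same class. The class of $a$ is determined by the sign of $\langle w^{-1}\rho, a \rangle$. Hence the classes are \emph{convex}: a positive coroot that is a nonnegative combination of members of one class belongs to that class.

A \emph{pivot} of an irreducible standard subsystem $\Psi'$ is a simple coroot $\gamma \in \Psi'$ such that all positive coroots of $\Psi'$ involving $\gamma$ belong to one class. The element $w$ is \emph{separable} if we can choose a pivot in each irreducible component of $\Psi$, delete these nodes from the Dynkin diagram, choose a pivot in each component of what remains, and continue until no nodes are left. This is \cite[Def.~3.1]{GG}, read in $\Psi$; a root and its coroot have the same support.

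\subsection*{Alcoves}
For $a \in \Psi^+$ and $m \in \ZZ$, let $s_{a,m}$ be the reflection in the hyperplane $H_{a,m} := \{ \xi : \langle \xi, a \rangle = m \}$, and put $s_a := s_{a,0}$. These reflections generate the affine Weyl group $\Waff$. Let $A_0 \subset C$ be the fundamental alcove. We identify $x \in \Waff$ with the alcove $xA_0$ and say that $x$ is \emph{dominant} if $xA_0 \subset C$.

The length $\ell(x)$ is the number of hyperplanes separating $x$ from $A_0$. In the Bruhat order, $s_{a,m}x < x$ if and only if $H_{a,m}$ is one of these. Each coset $Wx$ contains exactly one dominant element, which is its least element. If $z < x$ and $\ell(x) = \ell(z) + 2$, then exactly two elements lie strictly between $z$ and $x$, see \cite[\S2.7]{BB}.

\section{Induction from Levi subgroups} \label{Levi.sec}

Fix an index $j$. Let $P \supset B$ be the maximal parabolic subgroup whose Levi subgroup has simple roots $J := \{ \alpha_i : i \ne j \}$, and put $d := \dim G/P$. We need a form of Serre vanishing on $G/P$ with a bound that is linear in the weights and independent of the field.

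\begin{lemma} \label{Serre}
Let $D \ge 0$ be an integer and let $M$ be a finite-dimensional $P$-module over a field. Suppose that $|\langle \eta, a \rangle| \le D$ for every weight $\eta$ of $M$ and every $a \in \Psi$. Then $H^i(G/P, \cL(M \ot m\omega_j)) = 0$ for all $i > 0$ and $m \ge 7^dD$.
\end{lemma}

\begin{proof}
Put $e_{d+1} := 0$ and $e_i := 7e_{i+1} + 1$, so that $e_i \le 7^d$ for $i \ge 1$. We show by descending induction on $i$, for all $M$ and $D$ at once, that $H^i$ vanishes when $m \ge e_iD$. This is clear for $i = d+1$.

Let $1 \le i \le d$. We may assume that $M$ is simple, with highest weight $\eta$. The weight $\eta' := \eta + D\omega_j$ is dominant. The weight spaces of $L(\eta')$ for weights outside $\eta' + \ZZ J$ span a $P$-submodule $M'$. By Smith's theorem (\cite{Smith}, \cite[II.2.11]{Jan}), the quotient is the simple module for the Levi subgroup with highest weight $\eta'$. So we have an exact sequence
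\[
0 \to M' \to L(\eta') \to M \ot D\omega_j \to 0 .
\]
Since $|\langle \omega_j, a \rangle| \le 6$ for all $a$, the module $M'$ satisfies the hypothesis with $7D$ in place of $D$.

Tensor the sequence with $(m - D)\omega_j$. As $m \ge D$, the middle term has no higher cohomology, by the tensor identity and Kempf's theorem. Therefore $H^i(G/P, \cL(M \ot m\omega_j))$ embeds in $H^{i+1}(G/P, \cL(M' \ot (m-D)\omega_j))$. The latter is zero because $m - D \ge 7e_{i+1}D$.
\end{proof}

Let $h$ be the largest Coxeter number of a component of $\Phi$, and put $K := 7^{|\Phi^+|}h$.

\begin{prop} \label{cone}
Let $w$ be separable, and fix a choice of pivots as in the definition. Let $\nu = \sum g_i\omega_i$ be a weight in $C$. Suppose that $g_j > Kg_i$ whenever $\alpha_j^\vee$ is the chosen pivot of a subsystem containing $\alpha_i^\vee$ and $i \ne j$. Then $\nu$ is standard for $w$.
\end{prop}

\begin{proof}
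We argue by induction on the rank. The constant $K$ does not increase on passing to a standard subsystem. By the K\"unneth formula we may assume that $\Psi$ is irreducible, with chosen pivot $\alpha_j^\vee$.

By Serre duality, $\nu$ is standard for $w$ if and only if $-w_0\nu$ is standard for $ww_0$. Moreover $I(ww_0) = -w_0(\Psi^+ \setminus I(w))$. So this replacement preserves the hypotheses, up to a diagram automorphism, and exchanges the two classes. We may therefore assume that no member of $I(w)$ involves $\alpha_j^\vee$, that is, that $w$ lies in the Weyl group $W_J$.

Work over any field. By induction, $\cL(w\nu - \rho)$ has cohomology on $P/B$ only in degree $\ell(w)$. That cohomology is then a $P$-module with the character of the Weyl module for the Levi subgroup with highest weight $\nu - \rho$. Write it as $M \ot (g_j - 1)\omega_j$. The weights of $M$ lie in the convex hull of the $W_J$-orbit of $\sum_{i \ne j} (g_i - 1)\omega_i$. So Lemma \ref{Serre} applies with $D := (h-1)\max_{i \ne j} (g_i - 1)$, or with $D := 0$ in rank one, and we have $g_j - 1 \ge 7^dD$. The Leray spectral sequence for $G/B \to G/P$ now gives \eqref{bott}.
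\end{proof}

\section{Torsion from the sum formula} \label{sum.sec}

For a prime $p$, a weight $\nu \in C$, and $a = \beta^\vee \in \Psi^+$, put $n := \langle \nu, a \rangle$ and
\[
\Sigma_a(\nu) := \sum_{0 < mp < n} v_p(mp) \, \chi(\nu - (n - mp)\beta),
\]
where $v_p$ is the $p$-adic valuation. The sum of the $\Sigma_a(\nu)$ over all $a \in \Psi^+$ is Jantzen's sum \cite[II.8.19]{Jan}. Call a virtual character \emph{effective} if it is a nonnegative combination of simple characters in characteristic $p$. The next lemma is the torsion-free case of Andersen's sum formula \cite{And:filt}. We include the derivation.

\begin{lemma} \label{effective}
If \eqref{bott} holds in characteristic $p$, then $\sum_{a \in S} \Sigma_a(\nu)$ is effective for each of the two classes $S$.
\end{lemma}

\begin{proof}
Work over $A := \ZZ_{(p)}$. For $u \in W$, let $E_u$ be the complex of $G$-modules $R\Gamma(G/B, \cL(u\nu - \rho))[\ell(u)]$.

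Let $\alpha$ be a simple root with $\beta := u^{-1}\alpha$ positive, and put $n := \langle \nu, \beta^\vee \rangle$. Let $P_\alpha$ be the corresponding minimal parabolic subgroup. By \cite[II.8.13]{Jan}, there is an injection of $P_\alpha$-modules
\[
H^1(P_\alpha/B, \cL(s_\alpha u\nu - \rho)) \to H^0(P_\alpha/B, \cL(u\nu - \rho))
\]
whose cokernel $Q$ has weight spaces $A/\binom{n-1}{t}A$, of weight $u\nu - \rho - t\alpha$, for $0 \le t < n$. These two line bundles have no other cohomology on $P_\alpha/B$. Applying $R\ind_{P_\alpha}^G$, we obtain a morphism $E_{s_\alpha u} \to E_u$ with cone $R\ind_{P_\alpha}^G(Q)[\ell(u)]$.

The cohomology of this cone has finite length. Its Euler characteristic, computed with the lengths of the weight spaces, is
\[
\sum_{0 < t < n} v_p\tbinom{n-1}{t} \, \chi(\nu - t\beta).
\]
Now $\chi(\nu - t\beta) = -\chi(\nu - (n-t)\beta)$ and $\binom{n-1}{t} / \binom{n-1}{n-t} = (n-t)/t$. Pairing $t$ with $n-t$ shows that the sum equals $\sum_t v_p(n-t)\chi(\nu - t\beta)$, which is $\Sigma_{\beta^\vee}(\nu)$.

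Compose these morphisms along a reduced expression for $w_0$ that ends with one for $w$. We get morphisms $E_{w_0} \to E_w \to E_1$ whose cones have Euler characteristics $\sum_{a \notin I(w)} \Sigma_a(\nu)$ and $\sum_{a \in I(w)} \Sigma_a(\nu)$ respectively. By \eqref{kempf} and the hypothesis, each of the three complexes is a free $A$-module placed in degree $0$. So both morphisms are injective, and their cones are $G$-modules of finite length placed in degree $0$.
\end{proof}

We say that a dominant alcove $x$ is \emph{bad} for $w$ if \eqref{bott} fails in characteristic $p$ for every prime $p$ and every weight $\nu$ with $\nu/p \in xA_0$.

\begin{lemma} \label{diamond}
Let $x, z \in \Waff$ be dominant with $\ell(z) = \ell(x) - 2$. Let $\sigma = s_{b,k}$ and $\sigma' = s_{c,n}$ be distinct reflections such that
\[
z < \sigma x < x, \qquad z < \sigma' x < x, \qquad \text{and} \qquad \sigma x \in Wz.
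\]
If $b \not\sim c$, then $x$ is bad.
\end{lemma}

\begin{proof}
Let $\nu$ be a weight with $\nu/p \in xA_0$. For $y \in \Waff$, put $\nu_y := p \cdot yx^{-1}(\nu/p)$. Abbreviate $\chi(y) := \chi(\nu_y)$ and, for dominant $y$, $L(y) := L(\nu_y - \rho)$. Then $\Sigma_a(\nu)$ is the sum of $v_p(mp)\chi(s_{a,m}x)$ over the hyperplanes $H_{a,m}$ separating $x$ from $A_0$. By Jantzen's sum formula and induction on length, $L(z)$ occurs in $\chi(y)$, for dominant $y$, only if $z \le y$.

We claim that $L(z)$ does not occur in $\chi(\sigma''x)$ for any reflection $\sigma'' \ne \sigma, \sigma'$ with $\sigma''x < x$. Suppose that it does, and let $y$ be the dominant element of $W\sigma''x$. Then $z \le y \le \sigma''x < x$. If $y = z$, then $\sigma'' \in W\sigma$, so $\sigma''$ and $\sigma$ send the origin to the same nonzero point, and $\sigma'' = \sigma$. If $y \ne z$, then $\sigma''x$ is a third element strictly between $z$ and $x$. This proves the claim.

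Since $\sigma x \in Wz$ and $\ell(\sigma x) = \ell(z) + 1$, we have $\chi(\sigma x) = -\chi(z)$. Let $S$ be the class of $b$. The sum $\sum_{a \in S} \Sigma_a(\nu)$ contains the term for $\sigma$ and not the term for $\sigma'$. So $L(z)$ has a negative coefficient in it, and Lemma \ref{effective} applies.
\end{proof}

\subsection*{Following a ray}
For the rest of this section and throughout \S\ref{pivot.sec}, we fix a generic $\nu \in C$ and assume:
\begin{equation} \label{nobad}
\text{\emph{The ray through $\nu$ meets no alcove that is bad for $w$.}}
\end{equation}
Write $|a| := \langle \nu, a \rangle$. We traverse the ray by the point $\xi = \nu/\tau$, with $\tau$ decreasing from $\infty$ to $0$. It crosses $H_{a,m}$ when $\tau = |a|/m$. Because $\nu$ is generic, a hyperplane with $1 \le m \le 3$ is never crossed at the same moment as another.

\begin{lemma} \label{ray}
Let $a \in \Psi^+$ and $1 \le m \le 3$. Among the hyperplanes $H_{c,n}$ with $c \in I(s_a)$, take the first one crossed after $H_{a,m}$. Suppose that $n \le 3$, that $c \ne a$, and that $na - mc$ is a coroot. Then $a \sim c$.
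\end{lemma}

\begin{proof}
Put $\sigma := s_{a,m}$. Let $x'$ and $x$ be the alcoves containing $\xi$ just before and just after it crosses $H_{c,n}$, and put $z := \sigma x'$.

\emph{Step 1: $z$ is dominant and $\ell(z) = \ell(x') - 1$.} Just after $\xi$ crosses $H_{a,m}$, the point $\sigma\xi$ lies in the alcove that $\xi$ has just left. That alcove is dominant, and its length is one less than the length of the alcove of $\xi$.

From then on, $\sigma\xi$ crosses a hyperplane exactly when $\xi$ does. Until $\xi$ reaches $H_{c,n}$, it crosses only hyperplanes $H_{b,k}$ with $s_ab \in \Psi^+$. For such $b$, the quantity $\langle \sigma\xi, s_ab \rangle$ starts out positive, and it is increasing because it differs from $\langle \xi, b \rangle$ by a constant. So each crossing by $\sigma\xi$ leads away from $A_0$ and stays in $C$. The two lengths therefore increase together, which proves Step 1.

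\emph{Step 2: the hyperplanes through $Z := H_{a,m} \cap H_{c,n}$.} The reflections in these hyperplanes generate a dihedral group, of order $2e$ say. It permutes the $2e$ sectors around $Z$ simply transitively. As $na - mc$ is a coroot, one of the hyperplanes, $H_0$, passes through the origin. The origin lies in the closure of $A_0$ and not in $Z$, so $H_0$ bounds the sector $S_0$ containing $A_0$.

Number the sectors $S_i$ cyclically, so that $S_0, \ldots, S_{e-1}$ lie on the same side of $H_0$ as $C$. Let $H_i$ be the hyperplane between $S_{i-1}$ and $S_i$, and let $\sigma_i$ be the reflection in it. Then $\sigma_l$ sends $S_i$ to $S_{2l-1-i}$.

We have $H_{c,n} = H_i$ and $H_{a,m} = H_l$ for some $1 \le l < i \le e-1$, with $x \subset S_i$ and $x' \subset S_{i-1}$. So $z \subset S_{2l-i}$, and $2l - i \ge 0$ because $z$ is dominant. By simple transitivity, $z$ is obtained from $x'$ by applying $\sigma_{i-1}, \sigma_{i-2}, \ldots, \sigma_{2l-i+1}$ in turn. Each of these reflections lowers the length. By Step 1 there is only one of them, so $l = i-1$ and $z \subset S_{i-2}$.

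\emph{Step 3.} The alcoves $\sigma_1x$ and $\sigma_0z$ both lie in $S_{1-i}$, so they are equal. Since $\sigma_0 \in W$ and $z$ is dominant, we get $z < \sigma_1x < x$ and $\sigma_1x \in Wz$. Also $z < \sigma_ix < x$, because $\sigma_ix = x'$. Write $H_1 = H_{b,k}$ with $b \in \Psi^+$. Lemma \ref{diamond} and \eqref{nobad} give $b \sim c$. Finally, $1 \le l \le i$, so $a$ is a nonnegative combination of $b$ and $c$, and $a \sim c$ by convexity.
\end{proof}

A \emph{descent} of $a \in \Psi^+$ is a simple coroot $\gamma$ with $(a, \gamma) > 0$. If $b \in \Psi^+$ and $(a, b) > 0$, then $b$ involves a descent of $a$.

\begin{prop} \label{rules}
Let $a$ be a positive, non-simple member of an irreducible standard subsystem $\Psi'$. Long and short refer to $\Psi'$, and all members of a simply laced system are long.
\begin{itemize}
\item[(L)] If $a$ is long, then $a \sim a - \gamma$, where $\gamma$ is the descent of $a$ with $|\gamma|$ smallest.
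\item[(S)] Suppose that $a$ is short and $\Psi'$ has type $B$, $C$, or $F_4$. Consider the following numbers, each paired with a coroot:
\begin{itemize}
\item[$\circ$] $|\gamma|$, paired with $a - \gamma$, for $\gamma$ a short descent of $a$;
\item[$\circ$] $|\gamma|/2$, paired with $2a - \gamma$, for $\gamma$ a long descent of $a$;
\item[$\circ$] $|f|$, paired with $a - f$, for $f$ a short positive coroot such that $a + f$ and $a - f$ are long positive coroots.
\end{itemize}
Then $a$ is in the same class as the coroot paired with the smallest number.
\end{itemize}
\end{prop}

\begin{proof}
We apply Lemma \ref{ray} with $m = 1$. The set $I(s_a) \setminus \{a\}$ is a nonempty subset of $\Psi'$. It splits into pairs $\{ b, -s_ab \}$, and all its members satisfy $(a, b) > 0$. It contains every descent of $a$. No ties occur below, because $\nu$ is generic.

If $a$ is long, the pairs are $\{ b, a-b \}$. Take $b$ in $I(s_a)$ with $|b|$ smallest. Then $b$ is a descent and $|b| < |a|/2$. So the first relevant hyperplane is $H_{a-b,1}$, and (L) follows.

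If $a$ is short, there are short pairs $\{ b, a-b \}$ and long pairs $\{ a-f, a+f \}$ with $f$ positive. The first hyperplane that a given pair contributes after $H_{a,1}$ is crossed before $H_{a,2}$. It is one of
\[
H_{a-b,1} \ \ (\text{$b$ short}), \qquad H_{2a-b,2} \ \ (\text{$b = a-f$ long}), \qquad H_{a-f,1}.
\]
These are crossed when $|a| - \tau$ equals $|b|$, $|b|/2$, and $|f|$ respectively. In each case the hypothesis of Lemma \ref{ray} on $na - mc$ holds. Among the numbers of the first two kinds, the smallest occurs for $b$ a descent. Indeed, $b$ involves a descent $\gamma$, and the coefficient of $\gamma$ in $b$ is even when $b$ is long and $\gamma$ is short.
\end{proof}

\section{The existence of pivots} \label{pivot.sec}

We keep the assumption \eqref{nobad} and prove the following.

\begin{prop} \label{pivots}
Every irreducible standard subsystem $\Psi'$ of $\Psi$ has a pivot. If $\Psi'$ is simply laced, then its simple coroot $\gamma$ with $|\gamma|$ largest is a pivot.
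\end{prop}

The types below are the types of $\Psi'$.

\subsection*{Types $A$, $D$, $E$}
Let $\gamma$ be as in the statement, and let $a \ne \gamma$ be a positive coroot of $\Psi'$ involving $\gamma$. Rule (L) gives $a \sim a - \gamma'$ for a descent $\gamma'$. We claim that $a - \gamma'$ still involves $\gamma$. If not, then $\gamma' = \gamma$ and $\gamma$ has coefficient $1$ in $a$. Moreover $\gamma$ is the only descent of $a$, because $|\gamma|$ is both the largest value on a simple coroot and the smallest value on a descent. Expanding $a$ in simple coroots then gives $(a,a) \le (a, \gamma) < (a,a)$, which is absurd. By induction on height, $a \sim \gamma$.

\subsection*{Notation for types $B_n$ and $C_n$ ($n \ge 2$)}
The positive coroots are the $e_i \pm e_k$ with $i < k$, together with the $e_i$ in type $B$ or the $2e_i$ in type $C$. Put $g_i := |e_i - e_{i+1}|$ for $i < n$, and $g_n := |e_n|$. Put $x_i := \langle w^{-1}\rho, e_i \rangle$ and $x_{n+1} := 0$, and write $[i,k]$ for the sign of $x_i + x_k$.

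Node $n$ is a pivot if $x_1, \ldots, x_n$ all have the same sign. A node $l < n$ is a pivot if the numbers $x_i$ and $x_i \pm x_k$, for $i \le l < k \le n$, all have the same sign.

Let $j$ be the index for which $g_j$ is largest among $g_1, \ldots, g_{n-1}$. By the simply laced case, node $j$ is a pivot of the subsystem $A_{n-1}$. Changing the signs of all the $x_i$ if necessary, we may assume that
\begin{equation} \label{blocks}
x_i > x_k \quad \text{for $i \le j < k \le n$.}
\end{equation}

\subsection*{Type $C_n$}
Rule (L) for $2e_i$ gives $[i,i] = [i,i+1]$ for $i < n$. Rule (S) for $e_i + e_k$, with $i < k \le n$, gives
\[
[i,k] = \begin{cases} [i+1,k] & \text{if $g_i < g_k$;} \\ [i,k+1] & \text{otherwise.} \end{cases}
\]
We regard these equations as moves on pairs of indices.

Let $l \in \{ j, n \}$ be the index for which $g_l$ is largest among $g_1, \ldots, g_n$. Starting from $(i,i)$ with $i \le l$, the moves lead to $(l,l)$. So $x_1, \ldots, x_l$ have a common sign. If $l = n$, or if that sign is negative, then all the $x_i$ have the same sign by \eqref{blocks}, and node $n$ is a pivot.

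Otherwise $l = j$ and $x_1, \ldots, x_j$ are positive. Starting from $(i,k)$ with $i \le j < k \le n$, the moves never raise the first index above $j$. They lead to $(i', n+1)$ for some $i' \le j$, so $x_i + x_k > 0$. By \eqref{blocks}, node $j$ is a pivot.

\subsection*{Type $B_n$}
Rule (L) for $e_i + e_k$, with $i < k \le n$, gives the moves
\[
[i,k] = \begin{cases} [i+1,k] & \text{if $i + 1 < k$ and $g_i < g_k$;} \\ [i,k+1] & \text{otherwise.} \end{cases}
\]
Rule (S) for $e_i$, with $i < n$, gives
\begin{equation} \label{short.B}
\sgn x_i = \begin{cases} [i,i+1] & \text{if $g_i < 2g_n$;} \\ \sgn (x_i - x_n) & \text{otherwise.} \end{cases}
\end{equation}

Suppose first that $g_n > g_j$. Every pair leads to $(n-1,n)$. So all the $x_i + x_k$ with $i < k \le n$ have a common sign, and by \eqref{short.B} this is also the sign of $x_1, \ldots, x_{n-1}$. If $x_n$ has that sign, node $n$ is a pivot. If not, node $n-1$ is a pivot.

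Now suppose that $g_j > g_n$. A pair $(i,k)$ with $i \le j < k \le n$ leads to $(i', n+1)$ for some $i'$ with $i \le i' \le j$. So node $j$ is a pivot if $x_1, \ldots, x_j$ are all positive. Node $n$ is a pivot if they are all negative, by \eqref{blocks}. Assume then that both signs occur among them. Thus $j \ge 2$, and $x_k < 0$ for $j < k \le n$. Every pair $(i,k)$ with $i < k \le j$ leads to $(j-1,j)$ and then to $(j-1,j+1)$. Let $\varepsilon$ be the common sign of these pairs.

Suppose that $\varepsilon$ is negative, and choose $i \le j$ with $x_i > 0$. Then $g_i > g_n$. For $i = j$ this is our assumption, and for $i < j$ it follows from \eqref{short.B}. Therefore $[i,n] = [i,n+1]$ is positive. For any other index $k \le j$, \eqref{blocks} gives $x_i + x_k > x_i + x_n > 0$, a contradiction.

So $\varepsilon$ is positive. By \eqref{short.B} and \eqref{blocks}, $x_1, \ldots, x_{j-1}$ are positive, and hence $x_j < 0$. Since $[j-1,j+1]$ is positive, the moves starting from $(j-1,j+1)$ cannot raise the first index to $j$. This means that $g_{j-1} > g_k$ for all $k > j$. It follows that a pair $(i,k)$ with $i < j < k \le n$ leads to $(i',n+1)$ with $i' < j$. Thus $x_i + x_k > 0$ whenever $i < j \le k \le n$. As $x_k < 0$ for these $k$, node $j-1$ is a pivot.

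\subsection*{Type $G_2$}
Let $s$ and $t$ be the short and the long simple coroot, and put $\theta := 3s + 2t$. Rule (L) gives $\theta \sim 3s + t \sim 2s + t$. We show that $\theta \sim s+t$ using Lemma \ref{ray}.

If $|s| < |t|$, start from $H_{\theta,2}$. Here $I(s_\theta)$ consists of all positive coroots of $\Psi'$ except $s$. The next relevant hyperplane is $H_{s+t,1}$, and $\theta - 2(s+t) = s$. If $|t| < |s|$, start from $H_{s+t,1}$. Here $I(s_{s+t}) = \{ t, s+t, \theta \}$. The next relevant hyperplane is $H_{\theta,3}$, and $3(s+t) - \theta = t$.

So the four non-simple positive coroots lie in one class. By convexity, that class contains $s$ or $t$, which is then a pivot.

\subsection*{Type $F_4$}
Number the simple coroots $\gamma_1, \ldots, \gamma_4$ along the diagram, with $\gamma_1$ and $\gamma_2$ long. Put $g_i := |\gamma_i|$, and denote a coroot by its four coefficients. Ten positive coroots have full support. We first show that they all lie in the class of $2342$. We call that class positive and the other class negative.

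Rule (L) gives $2342 \sim 1342 \sim 1242 \sim 1232$. Proposition \ref{rules} also gives the relations in Table \ref{F4.table}.

\begin{table}[ht]
\begin{tabular}{c|l}
$a$ & a coroot in the class of $a$ \\ \hline
$1232$ & $1231$ if $g_4 < g_3$, otherwise $1222$ \\
$1231$ & $1221$ \\
$1222$ & $1122$ if $g_2 < g_4$, otherwise $1221$ \\
$1221$ & $2342$ if $g_2 < 2g_4$, otherwise $1220$ \\
$1122$ & $0122$ if $g_1 < g_4$, otherwise $1121$ \\
$1121$ & $1242$, $1111$, or $1120$, as $g_1/2$, $g_3$, or $g_4$ is smallest \\
$1111$ & $1222$ if $g_1 < 2g_4$, otherwise $1110$
\end{tabular}
\medskip
\caption{Relations in type $F_4$. Rule (L) is used for $1222$ and $1122$, and rule (S) for the other rows.} \label{F4.table}
\end{table}

We need one further relation:
\begin{equation} \label{extra}
1222 \sim 0111 \quad \text{if $g_1 < g_2$ and $g_1 < g_4$.}
\end{equation}
To prove it, put $a := 1222$ and $\tau_0 := |0111|$, so that $H_{a,2}$ is crossed at $\tau = \tau_0 + g_1/2$. The members of $I(s_a)$ other than $a$ form the pairs
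\[
\{1122, 0100\}, \quad \{0122, 1100\}, \quad \{1221, 0001\}, \quad \{1111, 0111\}.
\]
The first member $b$ of each pair has $|b| > \tau_0 + g_1/2$. The coroots $0100$, $1100$, $0001$ have $|b| < \tau_0$. All eight have $|b| < 2\tau_0$, and $|a| < 3\tau_0$. So the next relevant hyperplane is $H_{0111,1}$. Since $a - 2 \cdot 0111 = 1000$, Lemma \ref{ray} gives \eqref{extra}.

The subsystems $B_3$ and $C_3$ have pivots, by the cases already treated. So $1110$, $1120$, $1220$ lie in one class $u$, and $0111$, $0121$, $0122$ lie in one class $y$.

\emph{The coroots $1231$ and $1221$ are positive.} If $g_4 < g_3$, this is immediate from the table. Otherwise $1222$ is positive. Then $1221 \sim 1222$ if $g_4 < g_2$, and $1221 \sim 2342$ if $g_2 < g_4$.

\emph{The coroot $1122$ is positive.} Suppose not. Then $u$ is positive, because $2342 = 1122 + 1220$.

If $g_1 < g_4$, then $y$ is negative. So $1111$ is positive, because $1232 = 0121 + 1111$, and so is $1222 \sim 1111$. As $1222 \not\sim 1122$, we have $g_4 < g_2$. Now \eqref{extra} says that $y$ is positive, a contradiction.

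If $g_4 < g_1$, then $1121$ is negative. Since $1242$ and $1120$ are positive, the row for $1121$ forces $g_3 < g_4$ and $1111$ to be negative. But then $1222 \sim 1232$ is positive, as is $1110$. This contradicts the row for $1111$.

\emph{The coroots $1222$, $1111$, and $1121$ are positive.} For $1222$, this follows from its row. If $g_1 < 2g_4$, then $1111 \sim 1222$, and $1121$ is in the class of $1242$ or of $1111$. If $g_1 > 2g_4$, then $1111$ and $1121$ both lie in $u$, and $1121 \sim 1122$.

So all ten coroots of full support are positive, and we can find a pivot by convexity. If $u$ is negative, then $0001 = 1111 - 1110$, $0011 = 1231 - 1220$, and $0111 = 1221 - 1110$ are positive, so $\gamma_4$ is a pivot. If $y$ is negative, then $1000 = 1111 - 0111$, $1100 = 1221 - 0121$, and $1110 = 1221 - 0111$ are positive, so $\gamma_1$ is a pivot.

Finally, suppose that $u$ and $y$ are both positive. As $1111 = 1100 + 0011$, at least one of $0011$ and $1100$ is positive. If $0011$ is, then any pivot of $B_3$ is a pivot of $F_4$. If $1100$ is, then any pivot of $C_3$ is a pivot of $F_4$. This proves Proposition \ref{pivots}. \hfill\qed

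\section{Proof of Theorem \ref{MT}} \label{proof.sec}

\subsection*{Separable elements}
The inequalities in Proposition \ref{cone} define an open cone in $C$. It is nonempty, because each inequality compares a pivot with a node that is deleted later. This proves \eqref{MT.sep}.

\subsection*{Non-separable elements}
Suppose that $w$ is not separable, and let $\nu \in C$ be generic. Some irreducible standard subsystem has no pivot. By Proposition \ref{pivots}, the ray through $\nu$ meets a bad alcove $xA_0$. Alcoves are open, so there are a neighborhood $U$ of $\nu$ and numbers $0 < c_1 < c_2$ such that $\tau^{-1}U \subset xA_0$ for $c_1 < \tau < c_2$. If $\nu' \in RU$ is a weight and $p$ is a prime with $c_1R < p < c_2R$, then $\nu'/p \in xA_0$. Hence $H^\bullet_\ZZ(w\nu' - \rho)$ has $p$-torsion.

It remains to deduce the statement on density. The generic unit vectors have full measure among the unit vectors in $C$. Given $\epsilon > 0$, choose a compact set of generic unit vectors of relative measure more than $1 - \epsilon$, and cover it by finitely many of the neighborhoods $U$. By the prime number theorem, each of the finitely many intervals $(c_1R, c_2R)$ contains a prime once $R$ is large. So only finitely many weights with direction in one of these neighborhoods are standard for $w$. The standard weights therefore have upper density at most $\epsilon$, and \eqref{MT.non} follows. \hfill\qed

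\section{Complements to Theorem \ref{MT}}

\subsection*{Simply laced groups}
For these groups, the proof also shows which separable elements can occur for a given direction. Let $\nu = \sum g_i\omega_i \in C$ be generic. For $a \in \Psi^+$, let $\gamma(a)$ be the simple coroot $\alpha_j^\vee$ with $g_j$ largest among those that $a$ involves. Say that $w$ is \emph{adapted} to $\nu$ if $a \sim \gamma(a)$ for every $a \in \Psi^+$.

\begin{thm} \label{ADE.thm}
Let $G$ be simply laced of rank $r$, and let $\nu \in C$ be generic.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{ADE.count} Exactly $2^r$ elements of $W$ are adapted to $\nu$.
\item \label{ADE.non} If $w$ is not adapted to $\nu$, then there are $U$, $c_1$, $c_2$ with the property stated in Theorem \ref{MT}\eqref{MT.non}.
\item \label{ADE.yes} If $w$ is adapted to $\nu$, and $\nu$ is a weight any two of whose coordinates differ by a factor greater than $K$, then $\nu$ is standard for $w$.
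\end{enumerate}
Consequently, the $\la \in X$ for which $H^\bullet_\ZZ(\la)$ is torsion free have upper density at most $2^r/|W|$.
\end{thm}

\begin{proof}
An adapted element is determined by the classes of the simple coroots. Every choice of these classes occurs: take a point whose coordinates have the prescribed signs, and have absolute values that increase rapidly in the same order as the $g_i$, and let $w^{-1}C$ be its chamber. This proves \eqref{ADE.count}.

Each $a \in \Psi^+$ lies in the irreducible standard subsystem generated by its support. So $w$ is adapted if and only if, in every irreducible standard subsystem, the simple coroot with the largest coordinate is a pivot. Now \eqref{ADE.non} follows from Proposition \ref{pivots} as in \S\ref{proof.sec}, and \eqref{ADE.yes} follows from Proposition \ref{cone}.

For the last assertion, let $m_w$ be the relative measure of the set of directions in $C$ to which $w$ is adapted. By \eqref{ADE.non} and the argument of \S\ref{proof.sec}, the weights standard for $w$ have upper density at most $m_w$. By \eqref{ADE.count}, $\sum_w m_w = 2^r$. The weights on the walls have density zero.
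\end{proof}

\begin{eg}
Take $G = \SL_3$ and let $w$ be the reflection in $\alpha_1$. Then $w$ is adapted to $\nu$ if and only if $g_1 < g_2$. If $g_1 > g_2$, the bad alcove found in Lemma \ref{ray} gives $p$-torsion for every prime $p$ with $(g_1 + g_2)/2 < p < g_1$. This is part of the non-vanishing region found by Griffith \cite{Griffith}.
\end{eg}

\subsection*{Further directions}
We have made no attempt to optimize the constant $K$. For separable $w$, it would be interesting to determine the largest open cone of standard weights, and with it the exact density. Our argument for Theorem \ref{MT}\eqref{MT.non} also leaves out the non-generic rays, which can cross several of the relevant hyperplanes at once. We do not know whether such a ray can consist of standard weights when $w$ is not separable.

\end{document}
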